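\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\par\smallskip\noindent}

\begin{document}

\title{Infections in a Moving Population: Universality of the Critical Density and of the Limit Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kesten and Sidoravicius proved a shape theorem and a survival phase transition for an infection carried by independent random walks on $\Z^d$. Both results assume that the walks start from a Poisson field, which excludes even the configuration with one particle per site. We remove this assumption, and show that the limit shape and the survival threshold depend on the initial configuration only through its density. This holds in every dimension for periodic configurations, for i.i.d.\ configurations with a finite moment of order greater than $\max\{d,2\}$, and for any configuration whose density is asymptotically constant on a suitable mesoscopic scale. The proof combines a coupling that compares two such populations at all large times with the continuity of the Poisson limit shape in the density, which we also establish. Ergodicity alone is not enough: for $d\ge2$ we give stationary ergodic configurations of arbitrarily small density in which the infection survives at every recovery rate.
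\end{abstract}

\section{Introduction}

A basic question about a population of moving individuals is how an infection, or a rumor, travels through it. The standard mathematical model was analyzed by Kesten and Sidoravicius~\cite{KS05,KS06,KS08}. Particles perform independent continuous-time simple random walks of rate~1 on $\Z^d$. At time~0 there are $\eta(x)$ particles at each site~$x$, together with one extra particle, the {\it seed}, at the origin. The particles at the origin are infected and all others are healthy. Two particles are {\it in contact\/} at the moment when one of them jumps onto the site of the other, and a healthy particle in contact with an infected one becomes infected. An infected particle recovers, and is again healthy, at rate $\lambda\ge0$.

Suppose that the $\eta(x)$ are i.i.d.\ Poisson variables of mean~$\rho$. Then there are two fundamental results. The first concerns {\it survival}, the event that infected particles exist at all times. For every $\rho>0$, survival has positive probability when $\lambda$ is small and probability zero when $\lambda$ is large~\cite{KS06}. Adding particles only helps the infection, so the phase boundary is described by the {\it critical density\/}
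$$
\rho_c(\lambda)=\inf\{\rho:\ \text{survival has positive probability for Poisson}(\rho)\text{ initial data}\}.
$$
The second result concerns the case $\lambda=0$. Let $V(t)\subset\R^d$ be the union of the unit cubes centered at the sites visited by infected particles up to time~$t$. Then $V(t)/t$ converges almost surely to a deterministic convex set~$S_\rho$, the {\it limit shape\/}~\cite{KS08}.

The proofs of these results make essential use of the Poisson assumption, under which the population is in equilibrium and the trajectories form a Poisson process. Independent walks started from other homogeneous configurations converge locally to a Poisson field~\cite{Dob}, so one expects only the density to matter. Local convergence does not give this, however. By time~$t$ the infection has explored a region of diameter of order~$t$, while the walks have mixed only on the scale~$\sqrt t$. As far as we know, no shape theorem has been proved for a non-Poisson initial configuration, and it has not been known whether the critical density depends on the initial law. In this paper we answer both questions.

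\subsubsection*{Results}

Write $|x|$ for the supremum norm and $\Lambda_R=\{x\in\Z^d:|x|\le R\}$. We call a configuration $\eta$ {\it regular with density\/}~$\rho$ if, for some exponent $0<\gamma<1/\max\{d,2\}$,
\begin{equation}\label{eq:regular}
\lim_{R\to\infty}\ \sup_Q\left|\frac{\eta(Q)}{|Q|}-\rho\right|=0 .
\end{equation}
Here $Q$ ranges over the lattice cubes in $\Lambda_R$ of side at least $R^\gamma$, and $\eta(Q)$ is the number of particles in~$Q$. Periodic configurations are regular. An i.i.d.\ configuration with a finite moment of order greater than $\max\{d,2\}$ is almost surely regular, with density equal to its mean (Lemma~\ref{lem:iid}). The next two theorems hold for each fixed regular configuration and in every dimension $d\ge1$.

\par\medskip\noindent
{\bf Survival.}\ \ The Poisson threshold is the threshold for all regular configurations (see Section~\ref{sec:survival}).

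\begin{theorem}\label{thm:survival}
Let $\lambda>0$ and let $\eta$ be regular with density~$\rho$. If $\rho>\rho_c(\lambda)$, the infection survives with positive probability. If $\rho<\rho_c(\lambda)$, it dies out almost surely.
\end{theorem}

The survival statement extends to every i.i.d.\ law whose mean exceeds $\rho_c(\lambda)$, with no moment assumption, since we may truncate the law first. The theorem makes no claim at $\rho=\rho_c(\lambda)$.

\par\medskip\noindent
{\bf Limit shape.}\ \ Without recovery, the infection has exactly the Poisson shape (see Section~\ref{sec:shape}).

\begin{theorem}\label{thm:shape}
Let $\lambda=0$ and let $\eta$ be regular with density $\rho>0$. For every $\eps\in(0,1)$, almost surely
$$
(1-\eps)S_\rho\subset V(t)/t\subset(1+\eps)S_\rho\qquad\text{for all large }t.
$$
\end{theorem}

The proofs have two main ingredients. The first is a coupling of two regular populations of different densities, under which the sparser one is part of the denser one throughout a space-time region that widens faster than any cone (Proposition~\ref{pro:coupling}). The infection reaches distance $R$ only after a time of order~$R$. The particles starting there can use this delay to pair up with nearby particles of the other population and merge with them. The coupling gives Theorem~\ref{thm:survival}, and it traps $V(t)/t$ between $S_{\rho-\eps}$ and $S_{\rho+\eps}$.

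The second ingredient closes this gap: we prove that $S_\rho$ is continuous in~$\rho$ (Proposition~\ref{pro:continuity}). Here we cannot afford to change the density in order to decouple distant times. We use instead that the infection moves linearly while the particles move diffusively, so that distant stages of its progress involve different particles.

\par\medskip\noindent
{\bf Ergodic configurations.}\ \ It is tempting to replace regularity by stationarity and ergodicity. Both theorems then fail (see Section~\ref{sec:ergodic}).

\begin{theorem}\label{thm:ergodic}
Let $d\ge2$ and $\delta>0$. There is a stationary ergodic random configuration $\eta$ with $\E\,\eta(0)<\delta$ that almost surely has the following property. For every $\lambda\ge0$ and $v<\infty$, with positive probability there is an infected particle outside $\Lambda_{vt}$ at all large times~$t$.
\end{theorem}

The same construction shows that for $d\ge2$ the exponent in~\eqref{eq:regular} cannot be taken larger than $1/2$. In the plane our range of exponents is therefore optimal up to its endpoint.

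\subsubsection*{Related work}

Linear bounds on the spread of the infection were first proved in~\cite{KS05}. Later work has changed the dynamics while keeping the population in equilibrium. Examples are walks among random conductances~\cite{GS}, zero-range processes~\cite{BT,BHO}, a different recovery rule~\cite{BS}, and Brownian particles~\cite{Gra}. Dauvergne and Sly~\cite{DS} proved linear growth when healthy and infected particles jump at different rates. They observe that their lower bound extends to initial laws that stochastically dominate a Poisson field. No law with bounded occupation numbers has this property.

In the {\it frog model}, healthy particles stand still. There a shape theorem is known for general i.i.d.\ configurations~\cite{AMPR}, with a shape defined in terms of the whole initial law, and Kubota~\cite{Kub} proved continuity in that law. The closest analogue of Theorem~\ref{thm:survival} is for {\it activated random walks}. Rolla, Sidoravicius and Zindy~\cite{RSZ} used the Abelian property of that model to show that all ergodic initial laws have the same critical density. The infection has no such property, and by Theorem~\ref{thm:ergodic} the corresponding statement is false for it.

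Our coupling builds on the {\it local mixing\/} technique of Sinclair and Stauffer~\cite[Proposition~4.1]{SS}; see also~\cite{PSSS} and the soft local times of~\cite{PT}. In that technique, particles are paired within a cell and moved using a common lower bound on their transition kernels. This produces a slightly sparser Poisson process inside a finite box at a single time. Lemma~\ref{lem:cell} is a variant that compares two arbitrary families of particles, and we apply it on growing scales to cover all large times at once. The first-moment bound in Lemma~\ref{lem:speed} adapts the one in~\cite{KS05}. The renormalization in Section~\ref{sec:shape} follows the pattern developed for random walks in dynamic environments in~\cite{BHT,HKT}, and the use of spatial separation in place of mixing in time appears in~\cite{HKT}.

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line to line. We write $X_p(t)$ for the position of particle~$p$ and $g_t(x,y)$ for the transition kernel of the walk. Standard estimates on the walk are collected in the Appendix.

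\topic{Chains and paths}%
Each particle carries an independent Poisson process of {\it recovery marks\/} of rate~$\lambda$. A {\it chain\/} from time $s$ to time $t$ is a sequence of particles $p_0,\dots,p_k$ and times $s=t_0<t_1<\dots<t_k\le t_{k+1}=t$ such that $p_{i-1}$ and $p_i$ are in contact at time~$t_i$, and $p_i$ has no mark in $[t_i,t_{i+1}]$. Its {\it trace\/} is the nearest-neighbor trajectory that follows $p_i$ during $[t_i,t_{i+1}]$. A particle is infected at time~$t$ if and only if it ends a chain that starts at the origin at time~0. In particular, adding particles or removing marks can only enlarge the infection.

When $\lambda=0$, particles that share a site always have the same state. We may then let a trace switch between two particles at any time when they share a site, and we call the result a {\it path}. We write $(x,s)\to(y,t)$ if there is a path from $x$ at time~$s$ to $y$ at time~$t$. Paths can be concatenated.

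\topic{Poisson systems}%
Let $\Prob_r$ be the law of the particles started from i.i.d.\ Poisson$(r)$ occupation numbers, without a seed. Under $\Prob_r$ the trajectories form a Poisson process, which is invariant under shifts of space and time. Let $\Prob_r^\circ$ be the law with the seed added. If $N$ is the number of particles at the origin at time~0, then for events $A$ that do not distinguish the seed,
\begin{equation}\label{eq:palm}
\Prob^\circ_r(A)=r^{-1}\,\E_r[N\mathbf 1_A].
\end{equation}
We use two results of Kesten and Sidoravicius, both for $\lambda=0$ and $r>0$.
\begin{itemize}
\item[(KS1)] \cite[Theorem~1]{KS08} There is a compact convex set $S_r$, with the origin in its interior, such that for every $\eps\in(0,1)$, $\Prob_r^\circ$-almost surely $(1-\eps)S_r\subset V(t)/t\subset(1+\eps)S_r$ for all large~$t$.
\item[(KS2)] \cite[Theorem~3]{KS05} There is $c_1=c_1(r,d)>0$ such that, for every $K$ and all large~$t$, the $\Prob_r^\circ$-probability that $\Lambda_{c_1t}$ contains a healthy particle at time~$t$ is at most $t^{-K}$.
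\end{itemize}

\topic{Regular configurations}%
If~\eqref{eq:regular} holds for one exponent, it holds for every larger exponent below~1. Hence any two regular configurations have a common exponent.

\begin{lemma}\label{lem:iid}
Let the $\eta(x)$ be i.i.d.\ with mean $\rho$ and $\E\,\eta(0)^\alpha<\infty$ for some $\alpha>\max\{d,2\}$. Then~\eqref{eq:regular} holds almost surely for every $\gamma\in(1/\alpha,1)$.
\end{lemma}
\begin{proof}
Fix $\gamma'\in(1/\alpha,\gamma)$ and $\eps>0$. The average of $n$ of the variables differs from $\rho$ by more than $\eps$ with probability $O(n^{1-\alpha})$~\cite{BK}. For $R=2^j$, cover $\Lambda_R$ by $O(R^d/n)$ disjoint cubes with $n=\lceil R^{\gamma'}\rceil^d$ sites each. The probability that the density of one of them differs from $\rho$ by more than $\eps$ is $O(R^{d(1-\alpha\gamma')})$, which is summable in~$j$. Every cube $Q\subset\Lambda_R$ of side at least $(R/2)^\gamma$ lies between two unions of these cubes, each of volume $(1+o(1))|Q|$. The Borel--Cantelli lemma completes the proof.
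\end{proof}

\topic{Speed of propagation}%
We need an a priori bound on the spread that does not rely on equilibrium.

\begin{lemma}\label{lem:speed}
Let $\lambda\ge0$.
\begin{itemize}
\item[(a)] If $\eta$ is regular, there is $C<\infty$ such that almost surely $V(t)\subset[-Ct,Ct]^d$ for all large~$t$.
\item[(b)] Under $\Prob_r^\circ$, the infection leaves $\Lambda_R$ by time~$t$ with probability at most $(1+r)\,t\,e^{-R+(2+4r)t}$, for every integer $R\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $\lambda=0$. Let $m(x,s)$ be the expected number of particles other than the seed at $x$ at time~$s$, and let $m_R(s)=\max_{|x|\le R+1}m(x,s)$. Among the chains whose trace leaves $\Lambda_R$ by time~$t$, take one with the fewest particles and stop it at its first exit. Its particles are distinct, and the seed can occur only as~$p_0$.

Let $\nu$ be the intensity measure of the trajectories of the particles other than the seed. An expected sum over $k$-tuples of distinct particles is at most the corresponding integral against $\nu^{\otimes k}$. By the Markov property, the expected number of stopped chains is therefore at most the expected number of exits from $\Lambda_R$ in the following branching walk, killed on leaving $\Lambda_R$. It starts with $1+m(0,0)$ individuals on average. Each individual jumps at rate~1, and on landing at $x$ at time~$s$ it creates $m(x,s)$ new individuals there on average. While at $x$, it also creates individuals at rate $\frac1{2d}\sum_{y\sim x}m(y,s)$.

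Give each individual weight $e^J$, where $J$ is the number of jumps along its ancestral line. The expected total weight $w(s)$ satisfies
$$
w'(s)\le\big(e-1+e\,m_R(s)+m_R(s)\big)w(s)\le(2+4m_R(s))\,w(s).
$$
Only individuals with $J\ge R$ can exit, and each does so at rate at most~1. Hence the infection leaves $\Lambda_R$ by time~$t$ with probability at most
\begin{equation}\label{eq:firstmoment}
(1+m(0,0))\,t\,\exp\Big(-R+\int_0^t(2+4m_R(s))\,ds\Big).
\end{equation}
Taking $m\equiv r$ gives~(b).

For (a), let $R$ be large, $s\le R$ and $|x|\le R+1$. Regularity gives $\eta(y)\le C(1+|y|)^d$, so by Lemma~\ref{lem:tail} the sites outside $\Lambda_{3R}$ contribute $O(1)$ to $m(x,s)$. Cover $\Lambda_{3R}$ by a grid of cubes of side $\ell=\lceil(4R)^\gamma\rceil$. Each contains at most $(\rho+1)\ell^d$ particles.

The one-dimensional kernel $\bar g_s$ of Lemma~\ref{lem:kernel} is unimodal. Its maxima over the intervals of a grid of mesh~$\ell$ thus sum to at most $3\bar g_s(0)+1/\ell$: apart from the three central intervals, the maximum over an interval is at most the average over its inner neighbor. It follows that $m_R(s)\le C(1+\ell/\sqrt{1+s})^d$. For $t\le R$ we obtain
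$$
\int_0^tm_R(s)\,ds\le Ct+C\ell^{\max\{d,2\}}\log\ell=Ct+o(R).
$$
For $t=cR$ with $c$ small, \eqref{eq:firstmoment} is at most $e^{-R/2}$. The Borel--Cantelli lemma now gives~(a).
\end{proof}

\section{Survival}\label{sec:survival}

In this section we prove Theorem~\ref{thm:survival}. We first state the coupling on which it rests, and postpone its proof to the end of the section.

Let $\eta$ and $\eta'$ be regular with a common exponent~$\gamma$. Fix $a$ with $1<a<1/(2\gamma)$, and put
$$
\mathcal R_T=\{(x,t):\ t\ge T,\ |x|\le t^a\}.
$$
We say that the $\eta$-system is {\it embedded\/} in the $\eta'$-system on $\mathcal R_T$ if there are an injection $\Phi$ from the particles of~$\eta$ to those of~$\eta'$, and times $\tau_p$, with two properties:
\begin{itemize}
\item $p$ and $\Phi(p)$ have the same trajectory and the same marks from time $\tau_p$ on, and neither jumps at time~$\tau_p$;
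\item $(X_p(t),t)\notin\mathcal R_T$ for all $t<\tau_p$.
\end{itemize}
In that case $\Phi$ maps every chain whose trace lies in $\mathcal R_T$ to a chain with the same trace.

\begin{proposition}\label{pro:coupling}
Suppose that $\eta$ and $\eta'$ have densities $\rho<\rho'$. For each $T=8^J$, $J\in\mathbb N$, there is a coupling of the two systems such that the $\eta$-system is embedded in the $\eta'$-system on $\mathcal R_T$ with probability tending to~1 as $J\to\infty$.
\end{proposition}

The coupling depends measurably on $(\eta,\eta')$. By dominated convergence, the proposition also holds when one of the two configurations is a Poisson field. In all applications we add to both systems the same independent seed, with trajectory~$\xi$, and let $\Phi$ fix it.

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
We claim that if the infection survives with probability $\theta>0$ for some regular $\eta$ of density~$\rho$, then it survives with positive probability for every regular $\eta'$ of density $\rho'>\rho$.

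By Lemma~\ref{lem:speed}(a) and Proposition~\ref{pro:coupling}, we can choose $T$ so that the following holds with probability greater than $1-\theta$: the $\eta$-system is embedded on $\mathcal R_T$, and its infection stays in $\mathcal R_T$ from time~$T$ on. Let $A$ be the event that, in the $\eta'$-system, for every $t>T$ there is a chain from time $T$ to time~$t$ that starts in $\Lambda_{T^a}$. Then $A$ has positive probability.

Condition on the trajectories of the $\eta'$-particles, on $(\xi(t))_{t\ge T}$, and on all marks after time~$T$. This determines~$A$. Finitely many particles lie in $\Lambda_{T^a}$ at time~$T$. Choose disjoint subintervals of $(0,T)$, one for each of these particles other than the seed, during which that particle does not move. On $[0,T]$ the seed is a random walk bridge, so with positive conditional probability it jumps onto each of the particles during the chosen interval. Independently, with positive probability, neither these particles nor the seed has a mark in $[0,T]$. All particles in $\Lambda_{T^a}$ are then infected at time~$T$, and on $A$ the infection survives. This proves the claim.

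If $\rho>\rho_c(\lambda)$, there is $r<\rho$ for which Poisson$(r)$ data give survival with positive probability. By Lemma~\ref{lem:iid}, so does some regular configuration of density~$r$, and the claim applies. Conversely, suppose that $\eta$ gives survival with positive probability. By the claim, so does almost every Poisson$(r)$ configuration, for each $r>\rho$. Hence $\rho\ge\rho_c(\lambda)$.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{pro:coupling}}

We begin with a single cell.

\begin{lemma}\label{lem:cell}
Fix $\kappa\in(0,1/6)$ and $\eps\in(0,1)$. There is $c>0$ such that the following holds for all large~$t$. Let two families of $n$ and $n'$ independent walks, with $n\le(1-\eps)n'$, start at arbitrary sites of a set $Q$ of diameter at most $t^{1/2-2\kappa}$. Their positions at time~$t$ can be coupled so that, with probability at least
$$
1-e^{-\eps^2n'/2}-n\,e^{-ct^{2\kappa}},
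$$
there is an injection from the first family to the second that preserves positions.
\end{lemma}
\begin{proof}
Fix $y_0\in Q$ and let $W=y_0+\Lambda_{t^{1/2+\kappa}}$. By Lemma~\ref{lem:kernel}, uniformly over $y,y'\in Q$ and $x\in W$,
$$
\frac{g_t(y',x)}{g_t(y,x)}=\exp\big(O(t^{-\kappa}+t^{3\kappa-1/2})\big).
$$
By Lemma~\ref{lem:tail}, each walk lies outside $W$ at time~$t$ with probability at most $e^{-ct^{2\kappa}}$.

Let $\mu_i$ be the law at time~$t$ of walk $i$ of the first family, conditioned to lie in~$W$. Let $\nu_j$ be the unconditioned law of walk $j$ of the second family. For large $t$, the two estimates give $\nu_j\ge(1-\eps/2)\mu_i$ for all $i$ and~$j$.

Take independent variables $Y_i$ with laws $\mu_i$, and independent Bernoulli variables $B_1,\dots,B_{n'}$ of mean $1-\eps/2$. For $j=1,\dots,n'$ in turn, set $i(j)=1+B_1+\dots+B_{j-1}$ and define $Z_j$ as follows.
\begin{itemize}
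\item If $i(j)>n$, sample $Z_j$ from $\nu_j$.
\item If $i(j)\le n$ and $B_j=1$, set $Z_j=Y_{i(j)}$.
\item If $i(j)\le n$ and $B_j=0$, sample $Z_j$ from $\frac2\eps\big(\nu_j-(1-\frac\eps2)\mu_{i(j)}\big)$.
\end{itemize}
The variable $Y_{i(j)}$ is not used before step~$j$. So, given the earlier steps, $Z_j$ has law~$\nu_j$, and we may take the $Z_j$ as the positions of the second family. Every $Y_i$ is used once unless $\sum_jB_j<n$. By Hoeffding's inequality this has probability at most $e^{-\eps^2n'/2}$.

Finally, decide independently for each walk of the first family, with the correct probability, whether it lies in~$W$. If so, place it at~$Y_i$. Otherwise sample it from its conditional law outside~$W$.
\end{proof}

We now partition $\Z^d$ into cells and assign to each cell $Q$ a time~$\tau_Q$. Fix $\beta$ with $2\gamma<\beta<1/a$. The central cell is $[-2^J,2^J)^d$, and its time is $T=8^J$. For $j\ge J$, tile the shell
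$$
[-2^{j+1},2^{j+1})^d\setminus[-2^j,2^j)^d
$$
by cubes of side~$\ell_j$, where $\ell_j$ is the least power of~2 that is at least $2^{\gamma(j+1)}$. The cells of this shell receive the time $2^{\beta j}$.

Choose $\kappa>0$ with $1/2-2\kappa>\max\{\gamma/\beta,1/3\}$, and let $\eps=(\rho'-\rho)/(2\rho')$. For large $J$, every cell $Q$ has diameter at most $\tau_Q^{1/2-2\kappa}$. By regularity it also satisfies
$$
\eta(Q)\le(1-\eps)\,\eta'(Q),\qquad \tfrac12\rho'|Q|\le\eta'(Q)\le2\rho'|Q|.
$$
(For the finitely many $J$ for which these conditions fail, let the two systems be independent.)

Apply Lemma~\ref{lem:cell} at time $\tau_Q$ to the particles that start in~$Q$, independently for different cells. Given the positions at time~$\tau_Q$, sample the earlier parts of the trajectories as independent bridges, and the earlier marks independently. After time~$\tau_Q$, give the two particles of each matched pair the same increments and marks. All other increments and marks are independent. Each system then has the correct law.

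The probability that the matching fails in the central cell tends to~0 as $J\to\infty$. In shell~$j$ it fails with probability at most
$$
C2^{jd}\big(e^{-c\ell_j^d}+e^{-c2^{2\kappa\beta j}}\big).
$$
Set $\tau_p=\tau_Q$ for the particles $p$ that start in~$Q$. Almost surely no particle jumps at one of these times. No particle from the central cell is in $\mathcal R_T$ before time~$T$. A particle from shell~$j$ that is in $\mathcal R_T$ before time $2^{\beta j}$ is then within distance $2^{a\beta j}\le2^{j-1}$ of the origin, so it has moved by at least $2^{j-1}$. By Lemma~\ref{lem:tail}, this happens to some $\eta$-particle of the shell with probability at most $C2^{jd}e^{-2^{j-2}}$. The sum of all these bounds over $j\ge J$ tends to~0, which proves Proposition~\ref{pro:coupling}.\qed

\section{Limit shape}\label{sec:shape}

In this section $\lambda=0$, and we prove Theorem~\ref{thm:shape}. Besides the coupling, we need the following fact about Poisson systems, which we prove afterwards.

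\begin{proposition}\label{pro:continuity}
For every $\rho>0$ and $\eps\in(0,1)$, we have $(1-\eps)S_\rho\subset S_r\subset(1+\eps)S_\rho$ for all $r$ sufficiently close to~$\rho$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
For the inner bound, fix $r<\rho$ and use Proposition~\ref{pro:coupling} to embed a Poisson$(r)$ system in the $\eta$-system on $\mathcal R_T$. In the Poisson system with the seed, consider the infection started from the site $\xi(T)$ at time~$T$. The Poisson system is stationary and independent of the seed, so up to a shift this infection has law $\Prob_r^\circ$. By (KS1) it has limit shape~$S_r$.

This infection is contained in the one started from the origin at time~0. By Lemma~\ref{lem:speed}, it therefore stays in $\mathcal R_T$ with probability tending to~1 as $T\to\infty$. When it does, and the embedding succeeds, all its paths are paths of the $\eta$-system. They begin at a site that is infected in that system at time~$T$. Letting $T\to\infty$, we conclude that for every $\eps\in(0,1)$, almost surely $(1-\eps)S_r\subset V(t)/t$ for all large~$t$.

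For the outer bound, fix $r>\rho$ and embed the $\eta$-system in a Poisson$(r)$ system. With probability tending to~1, the embedding succeeds and the $\eta$-infection stays in $\mathcal R_T$ from time~$T$ on. Every site that it visits after time~$T$ is then reached by a path of the Poisson system with the seed, starting in $\Lambda_{T^a}$ at time~$T$.

If such a path uses the seed, its endpoint is reached from $(\xi(T),T)$. Otherwise it is a path of the Poisson system alone, starting from one of the finitely many occupied sites of $\Lambda_{T^a}$. By~\eqref{eq:palm} and (KS1), each of these finitely many infections almost surely has limit shape~$S_r$. Letting $T\to\infty$, we obtain that almost surely $V(t)/t\subset(1+\eps)S_r$ for all large~$t$.

The theorem follows from Proposition~\ref{pro:continuity} on letting $r$ tend to $\rho$ from each side.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{pro:continuity}}

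Fix $u\in\R^d$ with $\sum_i|u_i|=1$, so that $x\cdot u\le|x|$, and let
$$
h(r)=\max\{x\cdot u:\ x\in S_r\}.
$$
Pointwise convergence of support functions implies Hausdorff convergence of compact convex sets, and $S_\rho$ contains a neighborhood of the origin. It is therefore enough to show that $h$ is continuous at~$\rho$. From now on $r\in[\rho/2,2\rho]$, and constants depend only on $\rho$, $d$ and~$u$.

Let $C_1=\lceil4+8\rho\rceil$. Lemma~\ref{lem:speed}(b) shows that $h(r)\le C_1$. For a site $x$ that is occupied at time~$s$, define
$$
M_t(x,s)=\max\{(y-x)\cdot u:\ (x,s)\to(y,s+t)\}.
$$
For integer $L$, let $D_L(x,s)$ be the corresponding maximum, with $t=L$, over the paths that stay in $x+\Lambda_{C_1L}$. It equals $-\infty$ if there is no such path.

By Lemma~\ref{lem:tail}, with probability tending to~1 no particle that visits $\Lambda_{C_1t}$ during $[0,t]$ moves by more than $t^{2/3}$ in that time. Together with (KS1) and Lemma~\ref{lem:speed}(b), this gives
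\begin{equation}\label{eq:lln}
M_t(0,0)/t\to h(r)\qquad\text{in $\Prob_r^\circ$-probability.}
\end{equation}

Let $c_1$ be a constant for which (KS2) holds at both densities $\rho/2$ and~$\rho$, and put $c_0=c_1/2$. Call $(x,s)$ {\it $L$-tame\/} if $x$ is unoccupied at time~$s$, or if both of the following hold:
\begin{itemize}
\item all paths from $(x,s)$ stay in $x+\Lambda_{C_1L}$ up to time $s+L$;
\item $M_L(x,s)\ge c_0L$.
\end{itemize}
At an occupied tame point we have $D_L=M_L$.

\begin{lemma}\label{lem:tame}
For every $K$ and all large $L$, uniformly in $r$, a given point $(x,s)$ fails to be $L$-tame with $\Prob_r$-probability at most $L^{-K}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:palm}, it suffices to bound the probability that $(0,0)$ is not tame under~$\Prob_r^\circ$. The first condition fails with probability at most $(1+2\rho)Le^{-2L}$, by Lemma~\ref{lem:speed}(b). The second is monotone in the density, so we may take $r=\rho/2$. The set $\{y\in\Lambda_{c_1L}:y\cdot u\ge c_0L\}$ contains a particle at time~$L$ with probability at least $1-e^{-cL}$. By (KS2) that particle is infected, except with probability $L^{-K-1}$.
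\end{proof}

An {\it $L$-block\/} is a pair $(z+[0,L)^d,s)$ with $z\in L\Z^d$ and $s\ge0$. We call it {\it $v$-fast\/} if some site $x$ of the cube is occupied at time~$s$ and has $D_L(x,s)>vL$. We call it {\it $v$-slow\/} if some such site has $D_L(x,s)<vL$. Let $f_r^+(L,v)$ and $f_r^-(L,v)$ be the $\Prob_r$-probabilities of these two events.

Both events depend only on the trajectories that visit $z+\Lambda_{(C_1+1)L}$ during $[s,s+L]$. This set of trajectories has finite intensity, so $f_r^\pm(L,v)$ is continuous in~$r$.

\begin{lemma}\label{lem:base}
For every $\delta>0$, $f^\pm_\rho(L,h(\rho)\pm\delta)\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
Write $h=h(\rho)$. Fix a small $\sigma>0$ and an integer~$m$. By stationarity we may consider a block with $s=\sigma L$. Divide its cube into at most $N=N(\sigma)$ boxes of diameter at most $c_1\sigma L/2$, and choose a site $y$ in each box.

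With probability at least $1-2Ne^{-\rho m^d}$, each set $y+\Lambda_m$ contains a site $y^-$ that is occupied at time~0 and a site $y^+$ that is occupied at time $2\sigma L$. There are boundedly many candidates for these sites. So by~\eqref{eq:palm} and~\eqref{eq:lln}, except with probability $o(1)$, all of them satisfy
$$
M_{(1+\sigma)L}(y^-,0)\le(h+\sigma)(1+\sigma)L,\qquad
M_{(1-\sigma)L}(y^+,2\sigma L)\ge(h-\sigma)(1-\sigma)L.
$$
Next apply (KS2), \eqref{eq:palm} and Lemma~\ref{lem:tame}, with a union bound over $O(L^d)$ sites. Except with probability $o(1)$, for every box and every site $x$ in it that is occupied at time $\sigma L$, the point $(x,\sigma L)$ is $L$-tame and
$$
(y^-,0)\to(x,\sigma L)\to(y^+,2\sigma L).
$$
Concatenating paths gives $|D_L(x,\sigma L)-hL|\le C\sigma L$ for all these $x$ when $L$ is large. Choose $\sigma$ with $C\sigma<\delta$, let $L\to\infty$, and then let $m\to\infty$.
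\end{proof}

The next lemma passes from one scale to a larger one without changing the density. Put
$$
b=2d+2,\qquad A=2C_1+5,\qquad C_2=A+C_1+C_1(A/c_0+1).
$$

\begin{lemma}\label{lem:recursion}
There are constants $C_3$ and $L_*$ such that, for all integers $\ell\ge2$ and $L\ge\max\{L_*,\ell^2\}$, and all $r\in[\rho/2,2\rho]$,
$$
f_r^\pm\big(\ell L,\ v\pm C_2/\ell\big)\le C_3\,\ell^{\,b}\big(f_r^\pm(L,v)^2+L^{-2b}\big).
$$
Here $v>0$ in the case $+$, and $0<v\le C_1$ in the case $-$.
\end{lemma}
\begin{proof}
Call an $L$-block {\it bad\/} if it is $v$-fast in the case~$+$, or $v$-slow in the case~$-$. We consider the $O(\ell^{d+1})$ blocks whose cube meets $\Lambda_{(C_1+1)\ell L}$ and whose time is one of $0,L,\dots,(\ell-1)L$. Let $G$ be the event that
\begin{itemize}
\item[(i)] every point of these blocks is $L$-tame, and
\item[(ii)] no two of these blocks whose corners $z,z'$ satisfy $|z-z'|\ge(2C_1+4)L$ are both bad, whatever their times.
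\end{itemize}

We first bound $\Prob_r(G^c)$. By Lemma~\ref{lem:tame} with $K=d+2b$, (i) fails with probability at most $C\ell^bL^{-2b}$. For~(ii), take two blocks as described, and let $\Gamma$ and $\Gamma'$ be the sets of trajectories on which they depend. A trajectory in $\Gamma\cap\Gamma'$ visits two regions at distance at least $2L$ from each other before time $\ell L$. In particular it moves at least distance $L$ from its starting point. Summing Lemma~\ref{lem:tail} over starting points, we find that $\Gamma\cap\Gamma'$ has intensity
$$
\zeta\le C(\ell L)^de^{-L/(4\ell)}\le L^{-2b}.
$$
After the trajectories in $\Gamma\cap\Gamma'$ are deleted, the states of the two blocks are independent. The deletion changes something with probability at most~$\zeta$. Both blocks are thus bad with probability at most $f_r^\pm(L,v)^2+4\zeta$. There are $O(\ell^b)$ pairs, so $\Prob_r(G^c)$ is at most the right-hand side in the lemma.

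It remains to show that on $G$ the block $([0,\ell L)^d,0)$ is not $(v+C_2/\ell)$-fast in the case~$+$, and not $(v-C_2/\ell)$-slow in the case~$-$. By (ii), any two sites of bad blocks are within distance $AL$ of each other. Let $x_0$ be an occupied site of $[0,\ell L)^d$ at time~0.

\smallskip\noindent{\it Case $+$.}
Take a path from $(x_0,0)$ that stays in $x_0+\Lambda_{C_1\ell L}$, and let $x_i$ be its position at time~$iL$. By~(i), $|x_{i+1}-x_i|\le C_1L$. Moreover $(x_{i+1}-x_i)\cdot u\le vL$ unless $(x_i,iL)$ lies in a bad block. If there are such indices, let $i_1$ be the first and $i_2$ the last. Then $|x_{i_2+1}-x_{i_1}|\le(A+C_1)L$. Since $v>0$, in either case
$$
(x_\ell-x_0)\cdot u\le v\ell L+(A+C_1)L\le(v+C_2/\ell)\,\ell L.
$$

\smallskip\noindent{\it Case $-$.}
Given $x_i$, let $x_{i+1}$ be a site that attains $D_L(x_i,iL)$. By~(i), each step stays within distance $C_1L$ of its starting point and advances by at least $c_0L$ in direction~$u$. Hence at most $A/c_0+1$ of the points $(x_i,iL)$ lie in bad blocks, and every other step advances by at least~$vL$. The concatenated path stays in $x_0+\Lambda_{C_1\ell L}$, so
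$$
D_{\ell L}(x_0,0)\ge v\big(\ell-A/c_0-1\big)L\ge(v-C_2/\ell)\,\ell L.\qedhere
$$
\end{proof}

We can now finish the proof. Fix $0<\delta<h(\rho)/2$, and choose an integer $\ell_0\ge4$ with $2C_2/\ell_0\le\delta$ and $\ell_0^{\,b}\ge2\cdot4^bC_3$. By Lemma~\ref{lem:base}, there is $L_0\ge\max\{L_*,\ell_0^2\}$ such that
$$
f_r^\pm(L_0,h(\rho)\pm\delta)<\ell_0^{-2b}
$$
for $r=\rho$. By continuity, these two inequalities hold for all $r$ near~$\rho$. Fix such an~$r$, and define
$$
\ell_k=2^k\ell_0,\qquad L_{k+1}=\ell_kL_k,\qquad
v_0^\pm=h(\rho)\pm\delta,\qquad v_{k+1}^\pm=v_k^\pm\pm C_2/\ell_k .
$$
Then $L_k\ge\ell_k^2$ and $|v_k^\pm-h(\rho)|\le2\delta$ for all~$k$. If $f_r^\pm(L_k,v_k^\pm)\le\ell_k^{-2b}$, Lemma~\ref{lem:recursion} gives
$$
f_r^\pm(L_{k+1},v_{k+1}^\pm)\le2C_3\,\ell_k^{-3b}\le\ell_{k+1}^{-2b}.
$$
By induction, $f_r^\pm(L_k,v_k^\pm)\to0$.

By~\eqref{eq:palm} and the Cauchy--Schwarz inequality, it follows that $|D_{L_k}(0,0)/L_k-h(\rho)|\le2\delta$ with $\Prob_r^\circ$-probability tending to~1. By Lemma~\ref{lem:speed}(b) the same holds for $M_{L_k}(0,0)$. Comparing with~\eqref{eq:lln} gives $|h(r)-h(\rho)|\le2\delta$. This proves Proposition~\ref{pro:continuity}.\qed

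\section{Ergodic configurations}\label{sec:ergodic}

In this section we prove Theorem~\ref{thm:ergodic}. We place large numbers of particles on a sparse family of hyperplanes. The infection travels along each of them to a heavier one before the first has dispersed.

Let $W_1(n)$ and $W_2(n)$, $n\in\Z$, be i.i.d.\ nonnegative integer variables with $\Prob(W_i(n)\ge w)=qw^{-3/2}$ for integers $w\ge1$. Set
$$
\eta(x)=W_1(x_1)+W_2(x_2).
$$
This field is stationary, and its mean is less than $\delta$ when $q>0$ is small. It is also ergodic. An event invariant under the first coordinate shift almost surely does not depend on~$W_1$, and one invariant under the second does not depend on~$W_2$.

Let $w_k=2^{(9/8)^k}$, and let $i_k\in\{1,2\}$ have the parity of~$k$. Let $n_k$ be the least $n\ge1$ with $W_{i_k}(n)\ge w_k$. Then $n_{k+2}\ge n_k$ and $n_k\to\infty$. Since
$$
\Prob\big(n_k>w_k^{8/5}\big)\le C\exp\big(-cw_k^{1/10}\big),
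$$
almost surely $n_k\le w_k^{8/5}$ for all large~$k$. Fix a configuration with these properties.

Let $H_k$ be the hyperplane on which coordinate $i_k$ equals~$n_k$. In the plane of the first two coordinates, form a nearest-neighbor route $y_0,y_1,\dots$ whose $k$th leg runs along $H_k$ from $H_{k-1}$ to $H_{k+1}$. Both coordinates are nondecreasing along the route, so $|y_n|\ge n/2$. For large~$k$, the number of steps up to the end of leg~$k$ is at most
$$
n_k+n_{k+1}\le2w_k^{9/5}.
$$

Assume $v\ge1$, and put $s_n=n/(3v)$. Let $E_n$ be the event that some particle other than the seed does all of the following:
\begin{itemize}
\item it is at $y_{n+1}$ at time~$s_n$;
\item it jumps to $y_n$ and back before time $s_{n+1}$;
\item it makes no other jump, and has no mark, during $[s_n,s_{n+2}]$.
\end{itemize}
Suppose that an infected particle stays at $y_n$ without a mark throughout $[s_n,s_{n+1}]$, and that $E_n$ occurs. Then an infected particle stays at $y_{n+1}$ without a mark throughout $[s_{n+1},s_{n+2}]$.

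Let $m(x,s)$ be the expected number of particles at $x$ at time~$s$. The particles are independent, so
$$
\Prob(E_n^c)\le\exp\big(-c\,m(y_{n+1},s_n)\big),\qquad c=c(v,\lambda,d)>0.
$$
If $y_{n+1}$ lies on leg~$k$ with $k$ large, then $s_n\le2w_k^{9/5}$. Counting only the particles that start on $H_k$ and using Lemma~\ref{lem:kernel}, we get
$$
m(y_{n+1},s_n)\ge w_k\,\bar g_{s_n}(0)\ge cw_k^{1/10}.
$$
Thus $\sum_n\Prob(E_n^c)<\infty$, and for some $N$ the event $\bigcap_{n\ge N}E_n$ has positive probability. Independently, with positive probability the seed reaches $y_N$ by time~$s_N$, stays there until $s_{N+1}$, and has no mark up to that time. On the intersection of these events, $y_n$ is infected throughout $[s_n,s_{n+1}]$ for every $n\ge N$. Since $n/2>vs_{n+1}$ for $n\ge3$, this proves Theorem~\ref{thm:ergodic}.\qed

\par\bigskip\noindent
{\bf Remark:} Let $d\ge2$ and $0<\kappa<1/2$. Take any regular configuration, and add $\lceil|x|^{1/2+\kappa}\rceil$ particles at each site $x$ of the hyperplane $\{x_1=0\}$. Then~\eqref{eq:regular} holds, with the same density, for every $\gamma\in(1/2+\kappa,1)$. Along the route $y_n=(0,n,0,\dots,0)$ we have $m(y_{n+1},s_n)\ge cn^\kappa$, so the argument above applies. Hence Theorems~\ref{thm:survival} and~\ref{thm:shape} would be false if any exponent $\gamma>1/2$ were allowed.

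\section{Some open questions}

\begin{enumerate}
\item Do Theorems~\ref{thm:survival} and~\ref{thm:shape} hold for every i.i.d.\ law with finite mean? For $d\ge3$, the restriction $\gamma<1/d$ enters only through Lemma~\ref{lem:speed}(a); the coupling needs just $\gamma<1/2$.
\item At $\rho=\rho_c(\lambda)$, can survival depend on the choice of regular configuration?
\item When healthy and infected particles jump at different rates, the model is not monotone in the set of particles, and an embedding no longer compares two infections. Is there a form of universality in that setting?
\end{enumerate}

\appendix
\section{Standard random walk estimates}

The coordinates of the walk are independent one-dimensional walks of rate $1/d$. Writing $\bar g_t$ for their kernel, we have $g_t(x,y)=\prod_i\bar g_t(y_i-x_i)$.

\begin{lemma}[Displacement]\label{lem:tail}
For all $t,R>0$,
$$
\Prob\Big(\sup_{s\le t}|X(s)-X(0)|\ge R\Big)\le2d\exp\Big(-\min\Big\{\frac{R^2}{4t},\frac R2\Big\}\Big).
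$$
\end{lemma}

This is Doob's inequality for the exponential of each coordinate, with parameter $\theta=\min\{R/(2t),1\}$, together with the bound $\cosh\theta-1\le\theta^2$.

\begin{lemma}[Transition kernel]\label{lem:kernel}
The function $\bar g_t(n)$ is even in $n$ and decreasing in $|n|$, and $c\le\sqrt{1+t}\;\bar g_t(0)\le C$ for all $t\ge0$. For $t\ge1$ and $|n|\le t/(2d)$,
$$
\bar g_t(n)=\sqrt{\frac d{2\pi t}}\;\exp\Big(-\frac{dn^2}{2t}+O\Big(\frac1{\sqrt t}+\frac{|n|^3}{t^2}\Big)\Big).
$$
\end{lemma}

The last estimate is the local limit theorem for the continuous-time walk~\cite[Theorem~2.5.6]{LL}.

\end{document}
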